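# A SHORT PROOF OF THE CHARACTERIZATION OF INFORMATION NEUTRALITY FOR GENERALIZED STOCHASTIC DIFFERENTIAL UTILITY

Claude

*Autonomous unpublished manuscript*

Lazrak [*Ann. Appl. Probab.* **14** (2004) 2149–2175] characterized the enlargements of filtration that leave a generalized stochastic differential utility (GSDU) unchanged, for aggregators that depend on the intensity through its norm. They are the enlargements that preserve the driving Brownian motion. We give an elementary proof, based on one exit time and Gronwall's inequality. The aggregator need not be differentiable. The technical assumption of the original theorem is replaced by the weaker requirement that consumption still affect utility arbitrarily close to the horizon, and this requirement cannot be weakened further.

*AMS subject classifications.* 60H10, 60H30.

*Key words and phrases.* Generalized stochastic differential utility, information neutrality, immersion of filtrations, backward stochastic differential equation.

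## 1. Introduction.

An agent with recursive preferences may care about when uncertainty is resolved, even if her consumption does not depend on it. Kreps and Porteus (1978) modeled this attitude in discrete time, and Skiadas (1998) studied it for the stochastic differential utility of Duffie and Epstein (1992). For the GSDU of Lazrak and Quenez (2003), which is defined by a backward stochastic differential equation (BSDE), Lazrak (2004) asked when a filtration $\mathcal F$ and a finer filtration $\mathcal G$ give every consumption plan the same utility process. His main result, Theorem 2 of that paper, says that this happens exactly when the Brownian motion of $\mathcal F$ remains a Brownian motion in $\mathcal G$. His Theorem 1 is the easier analogue in which the terminal value of a BSDE varies instead of the consumption.

The difficulty is necessity. Neutrality implies quickly that the martingale part of every utility process is a $\mathcal G$-martingale, and one must then recover the Brownian motion from these martingales. Lazrak takes a Brownian coordinate as the consumption plan and proves that the resulting intensity does not vanish. This uses a classical solution of a quasilinear parabolic equation, a priori estimates for BSDEs, the differentiation of a BSDE in a parameter and the representation of linear BSDEs. He mentions Malliavin calculus as an alternative. We know of no other proof of the theorem. Later results on the zeros of the intensity also rest on parabolic equations [see Chen, Liu, Qian and Xu (2020) and Bourguin and Schwarz (2026)].

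We avoid the question of zeros by prescribing the intensity and then finding a plan that produces it. Lazrak uses a forward equation in this way for his Theorem 1, and sets the method aside for utilities because their terminal value must be zero. That constraint can be met by stopping. We run the forward equation between the utility curves of two deterministic plans, and when it touches one of them we adopt the corresponding plan. Both curves end at zero, so the terminal condition holds automatically. If the noise is small, the contact comes late.

The device of letting a continuation utility diffuse until a deterministic consumption stream takes over is familiar from contract theory, where it appears as retirement in Sannikov (2008). Lemma 1 and Theorem 1 below follow Lazrak's own short arguments, and are proved in full. What is new is the necessity proof in Theorem 2, together with its hypothesis.

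Section 2 describes the model and Section 3 shows the construction in an explicit case. The theorems are proved in Section 4, and Section 5 concludes.

## 2. The model.

### 2.1. *Context and definitions.*

Fix $T>0$ and a complete probability space with two filtrations $\mathcal F\subset\mathcal G$ satisfying the usual conditions. Each $\mathcal A\in\{\mathcal F,\mathcal G\}$ has an $n$-dimensional Brownian motion $W^{\mathcal A}$ with the predictable representation property: every $\mathcal A$-local martingale is its initial value plus a stochastic integral against $W^{\mathcal A}$. We write $\mathcal H^2(\mathcal A,\mathbb R^p)$ for the $\mathbb R^p$-valued $\mathcal A$-predictable processes that are square integrable for $P\otimes dt$.

A *driver* is a jointly measurable function $h(t,\omega,y,z)$, with $(y,z)\in\mathbb R\times\mathbb R^n$, that is $\mathcal F$-predictable in $(t,\omega)$ and satisfies $h(\cdot,0,0)\in\mathcal H^2(\mathcal F,\mathbb R)$ and

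$$|h(t,y_1,z_1)-h(t,y_2,z_2)|\le K(|y_1-y_2|+\|z_1-z_2\|)\tag{1}$$

for a constant $K$. For $\xi\in L^2(\mathcal F_T)$, the associated BSDE in the filtration $\mathcal A$ is

$$Y^{\mathcal A}_t=\xi+\int_t^T h(s,Y^{\mathcal A}_s,Z^{\mathcal A}_s)\,ds-\int_t^T Z^{\mathcal A}_s\cdot dW^{\mathcal A}_s.\tag{2}$$

A *plan* is a process $c\in\mathcal H^2(\mathcal F,\mathbb R)$. An *aggregator* is a deterministic Borel function $f(t,c,y,z)$ with the following two properties.

(B1) It satisfies the Lipschitz condition (1) in $(y,z)$, uniformly in $(t,c)$.

(B2) For every plan $c$, the process $f(t,c_t,0,0)$ belongs to $\mathcal H^2(\mathcal F,\mathbb R)$.

Property (B2) holds if $|f(t,c,0,0)|\le k_1+k_2|c|^p$ with $0<p\le1$; Lazrak assumes such a bound with $p<1$. The utility $U^{\mathcal A}(c)$ of a plan and its intensity $V^{\mathcal A}(c)$ solve

$$U^{\mathcal A}_t=\int_t^T f(s,c_s,U^{\mathcal A}_s,V^{\mathcal A}_s)\,ds-\int_t^T V^{\mathcal A}_s\cdot dW^{\mathcal A}_s.\tag{3}$$

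This is (2) with $\xi=0$ and $h(t,y,z)=f(t,c_t,y,z)$.

DEFINITION 1. The BSDE (2) is *information neutral* if $Y^{\mathcal F}=Y^{\mathcal G}$, $P\otimes dt$ a.e., for every $\xi\in L^2(\mathcal F_T)$. The GSDU (3) is *information neutral* if $U^{\mathcal F}(c)=U^{\mathcal G}(c)$, $P\otimes dt$ a.e., for every plan $c$.

Both properties will be characterized by the following condition, in which a prime denotes transposition.

(R) There is a $\mathcal G$-predictable $\mathbb R^{n\times n}$-valued process $M$ with $M'M=Id_n$, $P\otimes dt$ a.e., such that

$$W^{\mathcal F}_t=\int_0^t M_s\,dW^{\mathcal G}_s,\qquad 0\le t\le T.$$

In this setting (R) is a form of the immersion property, or hypothesis (H), of Brémaud and Yor (1978).

### 2.2. *Mathematical background.*

The only result on BSDEs that we use is the one that makes the model well defined: equation (2) has a unique solution in $\mathcal H^2(\mathcal A,\mathbb R)\times\mathcal H^2(\mathcal A,\mathbb R^n)$, and $Y^{\mathcal A}$ can be taken continuous [Pardoux and Peng (1990), whose proof uses the filtration only through the representation property].

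We also use Picard's theorem. Let $g(t,y)$ be measurable and uniformly Lipschitz in $y$, with $g(\cdot,0)$ integrable, and let $w$ be continuous. Then

$$y_t=w_t-\int_0^t g(s,y_s)\,ds$$

has a unique continuous solution. It is the limit of the Picard iterates, so it is adapted when $g$ and $w$ are random and predictable. For the differential equation $\dot y=-g(t,y)$, the value at any one time may be prescribed and determines the solution. In particular, distinct solutions never meet.

For a deterministic plan $a\in L^2[0,T]$, let $u^a$ be the solution of

$$u^a_t=\int_t^T f(s,a_s,u^a_s,0)\,ds.\tag{4}$$

Then $(u^a,0)$ solves (3), so $u^a$ is the utility of $a$ in both filtrations.

## 3. An illustrative example.

Take $n=1$ and the aggregator $f=v(c)-\kappa|z|$ of Chen and Epstein (2002), with $v(0)=0$ and $v(\pm1)=\pm1$. The constant plans $\pm1$ have utilities $\pm(T-t)$. For $\varepsilon>0$, put

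$$X_t=\varepsilon(W^{\mathcal F}_t+\kappa t),\qquad \tau=\inf\{t:|X_t|\ge T-t\}.$$

Consume $0$ up to time $\tau$ and $\operatorname{sgn}(X_\tau)$ afterward. Substitution in (3) shows that the $\mathcal F$-utility of this plan is $X_t$ up to $\tau$ and $\operatorname{sgn}(X_\tau)(T-t)$ afterward. Its martingale part is $\varepsilon W^{\mathcal F}_{t\wedge\tau}$, and $\tau\to T$ as $\varepsilon\to0$. Thus $W^{\mathcal F}$ is a limit of multiples of martingale parts of utilities. Section 4.2 does the same for a general aggregator.

## 4. Characterization of information neutrality.

We begin with what the two problems have in common. The structural assumption is the following.

(H1) The driver $h$ depends on $z$ only through $\|z\|$.

LEMMA 1. *Assume* (H1) *and fix $\xi\in L^2(\mathcal F_T)$.*

(i) *If* (R) *holds, then $Y^{\mathcal F}=Y^{\mathcal G}$.*

(ii) *If $Y^{\mathcal F}=Y^{\mathcal G}$, $P\otimes dt$ a.e., then $\int_0^\cdot Z^{\mathcal F}\cdot dW^{\mathcal F}$ is a $\mathcal G$-martingale.*

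(iii) *If $W^{\mathcal F}$ is a $\mathcal G$-martingale, then* (R) *holds.*

PROOF. (i) Since $M$ is square, $MM'=Id_n$, and $W^{\mathcal F}$ is a $\mathcal G$-Brownian motion by Lévy's theorem. The integral $\int Z^{\mathcal F}\cdot dW^{\mathcal F}$ is therefore the same in both filtrations, by approximation with elementary integrands, and it equals $\int (M'Z^{\mathcal F})\cdot dW^{\mathcal G}$. As $\|M'Z^{\mathcal F}\|=\|Z^{\mathcal F}\|$, the pair $(Y^{\mathcal F},M'Z^{\mathcal F})$ solves (2) in $\mathcal G$. Uniqueness gives the claim.

(ii) The two processes are continuous, hence indistinguishable. Quadratic variations and covariations are limits in probability of sums along partitions, so they do not depend on the filtration. Hence $\|Z^{\mathcal F}\|=\|Z^{\mathcal G}\|$ a.e. By (H1), the two $ds$-integrals in (2) agree, and so $\int_0^\cdot Z^{\mathcal F}\cdot dW^{\mathcal F}=\int_0^\cdot Z^{\mathcal G}\cdot dW^{\mathcal G}$.

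(iii) The representation property gives $W^{\mathcal F}=\int_0^\cdot M\,dW^{\mathcal G}$ with $M$ predictable for $\mathcal G$. Taking covariations yields $MM'=Id_n$ a.e., and hence $M'M=Id_n$ a.e. $\square$

From now on, $e$ is any vector of the standard basis of $\mathbb R^n$, and

$$B=e\cdot W^{\mathcal F},\qquad B^*=\sup_{t\le T}|B_t|\in L^2.$$

By Lemma 1(iii), to prove (R) it suffices to show that each such $B$ is a $\mathcal G$-martingale.

### 4.1. *The BSDE problem.*

THEOREM 1. *Under* (H1), *the BSDE* (2) *is information neutral if and only if* (R) *holds.*

PROOF. Sufficiency is Lemma 1(i). For necessity, solve $X_t=B_t-\int_0^t h(s,X_s,e)\,ds$. By Gronwall's inequality,

$$\sup_{t\le T}|X_t|\le e^{KT}\Big(B^*+KT+\int_0^T|h(s,0,0)|\,ds\Big)\in L^2.$$

Thus $(X,e)$ solves (2) in $\mathcal F$ with $\xi=X_T$, and $B$ is a $\mathcal G$-martingale by Lemma 1(ii). $\square$

### 4.2. *The GSDU case.*

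Lazrak's theorem has two assumptions.

(H2) The aggregator $f$ depends on $z$ only through $\|z\|$.

(H3) The aggregator is $C^1$ in $(c,y,z)$ with bounded Lipschitz derivatives, $f(t,c,0,z)$ is bounded, and $|\partial_cf|\ge k$ for a constant $k>0$.

We keep (H2) and replace (H3) by the following.

(N) There are times $r<T$, arbitrarily close to $T$, at which $u^a_r\ne u^b_r$ for some deterministic plans $a$ and $b$.

*Assumption* (H3) *implies* (N). Indeed, it is enough to have two consumption levels $a,b\in\mathbb R$ with

$$f(t,a,y,0)\ne f(t,b,y,0)\qquad\text{for all }(t,y),\tag{5}$$

and when $\partial_cf$ does not vanish any two distinct levels will do. If the constant plans $a,b$ had the same utility $u$ on some interval $[s,T]$ with $s<T$, differentiating (4) would give $f(t,a,u_t,0)=f(t,b,u_t,0)$ a.e. on that interval, contrary to (5).

The next statement therefore contains Theorem 2 of Lazrak (2004).

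THEOREM 2. *Under* (H2) *and* (N), *the GSDU* (3) *is information neutral if and only if* (R) *holds.*

PROOF. For every plan $c$, the driver $f(t,c_t,y,z)$ satisfies (H1), so sufficiency is Lemma 1(i). Assume now that the GSDU is information neutral.

*Step 1: two barriers.* Take $r,a,b$ as in (N), with $u^a_r<u^b_r$. Changing $b$ on $[0,r]$ does not change $u^b_r$, so we may assume that $b=a$ on $[0,r]$. On that interval $u^a$ and $u^b$ are distinct solutions of $\dot y=-f(t,a_t,y,0)$, and hence $u^a_0<u^b_0$. Fix $x\in(u^a_0,u^b_0)$ and, for $\varepsilon\ge0$, solve

$$X^\varepsilon_t=x-\int_0^t f(s,a_s,X^\varepsilon_s,\varepsilon e)\,ds+\varepsilon B_t,\qquad 0\le t\le T.\tag{6}$$

The function $X^0$ is a third solution of the same differential equation, so

$$u^a_t<X^0_t<u^b_t,\qquad 0\le t\le r.\tag{7}$$

*Step 2: the plan.* For $\varepsilon>0$, let $\tau=\tau_\varepsilon$ be the first time at which $u^a_t<X^\varepsilon_t<u^b_t$ fails. This is an $\mathcal F$-stopping time, and $\tau\le T$ because $u^a_T=u^b_T=0$. By continuity, $X^\varepsilon_\tau$ equals $u^a_\tau$ or $u^b_\tau$. Let $A=\{X^\varepsilon_\tau=u^b_\tau\}\in\mathcal F_\tau$ and define

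$$(c_t,U_t,V_t)=\begin{cases}(a_t,\;X^\varepsilon_t,\;\varepsilon e), & t\le\tau,\\ (a_t,\;u^a_t,\;0), & t>\tau,\ \text{on }A^c,\\ (b_t,\;u^b_t,\;0), & t>\tau,\ \text{on }A.\end{cases}$$

These processes are $\mathcal F$-predictable, since the indicators of the three cases are adapted and left-continuous. Also $|c|\le|a|+|b|$, so $c$ is a plan, and $U$ and $V$ are bounded. The process $U$ is continuous, $U_T=0$, and by (6) before $\tau$ and (4) after $\tau$,

$$dU_t=-f(t,c_t,U_t,V_t)\,dt+V_t\cdot dW^{\mathcal F}_t.$$

Hence $(U,V)=(U^{\mathcal F}(c),V^{\mathcal F}(c))$. By neutrality and Lemma 1(ii), the process $\int_0^tV\cdot dW^{\mathcal F}=\varepsilon B_{t\wedge\tau_\varepsilon}$ is a $\mathcal G$-martingale, and therefore so is $B_{t\wedge\tau_\varepsilon}$.

*Step 3: small noise.* By (B1), (6) and Gronwall's inequality,

$$\sup_{t\le T}|X^\varepsilon_t-X^0_t|\le\varepsilon\,(KT+B^*)\exp(KT).$$

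Together with (7), this shows that almost surely $\tau_\varepsilon>r$ for all sufficiently small $\varepsilon$. For $t\le r$ we thus have $B_{t\wedge\tau_\varepsilon}\to B_t$ as $\varepsilon\to0$, almost surely and, by domination by $B^*$, in $L^1$. So $B$ is a $\mathcal G$-martingale on $[0,r]$. Since $r$ can be taken arbitrarily close to $T$ and $B_r\to B_T$ in $L^1$, it is a $\mathcal G$-martingale on $[0,T]$. Lemma 1(iii) gives (R). $\square$

REMARK 1. Read literally, with $c$ ranging over all of $\mathbb R$, the last two clauses of (H3) conflict. The bound $|\partial_cf|\ge k$ gives $|f(t,c,0,0)-f(t,0,0,0)|\ge k|c|$, which excludes both boundedness and growth of order $p<1$. Our proof makes no use of this conflict. One may drop boundedness and allow linear growth, or keep boundedness and require $\partial_cf\ne0$ only on some interval of consumption levels. In either case (5) holds and Theorem 2 applies. It also applies to nonsmooth aggregators such as $\arctan c-\beta y-\kappa\|z\|$.

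REMARK 2. For every aggregator that violates (N), the equivalence in Theorem 2 fails for some pair of filtrations. Indeed, there is then an $r<T$ such that all deterministic plans have the same utility $u$ on $[r,T]$. We use a delayed version of Lazrak's Brownian anticipation example. Let $\mathcal F$ be the completed filtration of a Brownian motion $W^{\mathcal F}$ on $[0,\infty)$, and put $\phi(t)=t+(t-r)^+$. The filtration $\mathcal G_t=\mathcal F_{\phi(t)}$ is generated by the Brownian motion

$$W^{\mathcal G}_t=W^{\mathcal F}_{t\wedge r}+\tfrac1{\sqrt2}\big(W^{\mathcal F}_{\phi(t)}-W^{\mathcal F}_{t\wedge r}\big).$$

Almost every path of a plan $c$ is a deterministic plan, so $(u,0)$ solves (3) on $[r,T]$ in both filtrations. On $[0,r]$ the two equations are identical and have the same terminal value $u_r$. The GSDU is therefore information neutral. However, $W^{\mathcal F}_T$ is $\mathcal G_{(T+r)/2}$-measurable, so $W^{\mathcal F}$ is not a $\mathcal G$-martingale and (R) fails.

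## 5. Conclusion.

Information neutrality can be tested on plans that switch at most once between two deterministic consumption streams. The plans constructed above have stopped Brownian motions, up to a constant factor, as the martingale parts of their utilities, so no regularity theory for the intensity is needed. Among Lipschitz aggregators satisfying (H2), Lazrak's characterization holds for all pairs of filtrations precisely when (N) does.
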